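\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wH}{\widetilde{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
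\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}
\title{What is the Depth of a Modular Ring of Invariants?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act linearly on a vector space $V$ over a field $k$ of characteristic $p$, and let $P$ be a Sylow $p$-subgroup. Ellingsrud and Skjelbred showed that the depth of $k[V]^G$ is at least $\min\{\dim V,\dim V^P+2\}$. We prove that it is at most $\dim V^P+c$, where $c$ depends only on the order of $P$. Thus one fixed point space determines the depth of every modular ring of invariants up to a bounded error. For a group of order $p^a$ we may take $c=a(a+1)$, and for an abelian $p$-group of rank $r$ the best constant is $2r$. These bounds come from an exact formula for the depth in terms of relative group cohomology, together with a non-vanishing theorem for that cohomology. For permutation groups the formula is purely group-theoretic.
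\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $k$ be a field of characteristic $p>0$, let $V$ be a $k$-vector space of dimension $n$, and let $G\leq\GL(V)$ be a finite group. Then $G$ acts on the polynomial ring $k[V]$. The ring of invariants $k[V]^G$ is a finitely generated module over the polynomial ring generated by any set of primary invariants. The minimal free resolution of this module has length $n-\depth k[V]^G$. So $k[V]^G$ is Cohen-Macaulay when its depth is $n$, and in general the depth measures how far the secondary invariants are from being a basis.

Hochster and Eagon \cite{HE} showed that the depth is $n$ if $p$ does not divide $|G|$. For permutation groups, Blum-Smith and Marques \cite{BM} characterized the groups for which the depth is $n$ in every characteristic. Campbell and Wehlau \cite{CW} gave an algorithm which finds, for a given permutation group, the \emph{bad} primes, at which the depth is less than $n$. In this article we ask for the depth itself, and we allow all representations.

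Write $V^J$ for the fixed point space of a subgroup $J$, and let $P$ be a Sylow $p$-subgroup of $G$. In 1980 Ellingsrud and Skjelbred \cite{ES} proved that
\begin{equation}\label{eq:ES}
\depth k[V]^G\geq\min\{n,\ \dim V^P+2\},
\end{equation}
with equality for cyclic $p$-groups. Equality has since been established for further classes of representations by Campbell, Hughes, Kemper, Shank and Wehlau \cite{CHKSW}, Kemper \cite{K01} and Elmer \cite{El}. Fleischmann, Kemper and Shank \cite{FKS} improved the lower bound by using the first non-zero group $H^j(G,k[V])$ with $j>0$. They also proved equality in \eqref{eq:ES} for $p$-nilpotent groups with $P$ cyclic. Kemper \cite{K01} found the exact depth for permutation groups of order not divisible by $p^2$.

Much less is known about upper bounds. The general ones, due to Kemper \cite{K99,K01} and to Gordeev and Kemper \cite{GK}, come from the generic points of the locus where the stabilizer has order divisible by $p$. They therefore involve the spaces $V^g$ with $g$ of order $p$, and these can be far larger than $V^P$. For $t$ copies of the regular representation of $P$, for instance, the two dimensions are $t|P|/p$ and $t$. We know of no earlier upper bound in terms of $\dim V^P$ that holds for all groups, or even for all $p$-groups. Our main theorem says that \eqref{eq:ES} always gives the right answer, up to an error bounded in terms of $|P|$.

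As in \cite{ES,K99,FKS}, we compare local cohomology with group cohomology. The difference is that we use cohomology \emph{relative} to the proper point stabilizers, which is supported on $V^G$ alone. This gives an exact formula for the depth quite quickly. The harder task is to show that the relative cohomology does not vanish, and for this we use Lannes' $T$-functor and a fixed point count.

The article is arranged as follows. Section~\ref{sec:summary} lists the results, and Section~\ref{sec:prelim} recalls what we need about stabilizers and relative cohomology. The depth formula is proved in Section~\ref{sec:formula}. Section~\ref{sec:model} describes a model for the space whose cohomology appears in the formula, and Section~\ref{sec:nonvanishing} uses it to prove the non-vanishing theorem. The main theorem follows in Section~\ref{sec:main}. In Section~\ref{sec:pgroups} we find explicit constants for $p$-groups. Section~\ref{sec:perm} treats permutation groups, and Section~\ref{sec:conclusion} records what remains open.

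\section{Summary of the Main Results}\label{sec:summary}

Suppose that $p$ divides $|G|$. Call a subgroup of $G$ \emph{parabolic} if it is the pointwise stabilizer of a subspace of $V$. We prove the following.
\begin{enumerate}
\item There is a constant $c(|P|)$, depending only on the order of $P$, such that
$$\min\{n,\ \dim V^P+2\}\ \leq\ \depth k[V]^G\ \leq\ \dim V^P+c(|P|)$$
for all $G$ and $V$ (Theorem~\ref{thm:main}). In particular, $k[V]^G$ can be Cohen-Macaulay only if $V^P$ has codimension at most $c(|P|)$.
\item If $G=P$ has order $p^a$, the constant may be replaced by $a(a+1)$. If $P$ is moreover abelian of rank $r$, it may be replaced by $2r$, and this is sharp (Theorem~\ref{thm:pgroups}).
\item The depth of $k[V]^G$ equals the least of $n$ and the numbers $\dim V^K+1+m(K)$. Here $K$ runs over the non-trivial parabolic subgroups, and $m(K)$ is the first positive degree in which $k[V]$ has non-zero cohomology relative to the proper parabolic subgroups of $K$ (Theorem~\ref{thm:formula}).
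\item The mod $p$ cohomology of a finite group relative to a non-empty family of subgroups vanishes in all positive degrees if and only if the family contains a Sylow $p$-subgroup (Theorem~\ref{thm:nonvanishing}).
\item For large $t$ the depth of the vector invariants $k[V^{\oplus t}]^G$ is a linear function of $t$ with slope $\dim V^P$ (Corollary~\ref{cor:vector}).
\item For permutation groups the coefficients $k[V]$ in (3) may be replaced by $\FF_p$ (Theorem~\ref{thm:perm}). A transitive $p$-group of degree $p^r$ has invariants of depth at most $2r+1$. We compute the depth exactly for the regular representation of every $p$-group and for the vector invariants of every symmetric group.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

The depth of a finitely generated graded module is always taken at the homogeneous maximal ideal. Extending the field changes none of the quantities we study, so from now on $k$ is algebraically closed. Cohomology of spaces has coefficients in $\FF_p$ unless we say otherwise.

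\subsection{Parabolic subgroups}
Since $k$ is infinite, the parabolic subgroups are the stabilizers $G_v$ of the points $v\in V$. They include $1$ and $G$, and they are closed under conjugation and intersection. The parabolic subgroups of a parabolic subgroup $K$ are those of $G$ that lie in $K$. The next lemma is due to Kemper \cite{K02}.

\begin{lem}\label{lem:parabolic}
If $K$ is parabolic then $\depth k[V]^K\geq\depth k[V]^G$.
\end{lem}

\begin{proof}
Let $K=G_v$. The local rings of $V/K$ and $V/G$ at the images of $v$ have isomorphic completions. Translation by $v$ commutes with $K$, so the first of these rings has the same depth as $k[V]^K$. The second has depth at least $\depth k[V]^G$, because localization cannot increase the projective dimension over a ring of primary invariants.
\end{proof}

\subsection{Relative cohomology}
A \emph{family} in a finite group $G$ is a set of subgroups closed under conjugation and under passage to subgroups. The subgroups fixing some point of a finite $G$-set $\Omega$ form a family, and every family arises in this way.

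Let $\Omega$ be non-empty and let $M$ be a $G$-module. Following Adamson \cite{Ad} and Snapper \cite{Sn}, we write $H^*(G,\Omega;M)$ for the cohomology of the complex of equivariant maps
$$\Map_G(\Omega^{j+1},M),\qquad (df)(\omega_0,\dots,\omega_{j+1})=\sum_i(-1)^if(\omega_0,\dots,\widehat{\omega_i},\dots,\omega_{j+1}).$$
We have $H^0(G,\Omega;M)=M^G$, and $\Omega=G$ gives ordinary group cohomology. For $J\leq G$ let $\Tr_J^G(f)=\sum_{gJ}gf$ denote the relative transfer.

\begin{lem}\label{lem:transfer}
Let $G$ act on a commutative ring $A$, and compatibly on an $A$-module $M$. Let $J$ be the stabilizer of a point $\omega\in\Omega$ and let $\alpha\in A^J$. Then $\Tr_J^G(\alpha)$ annihilates $H^j(G,\Omega;M)$ for all $j\geq1$.

In particular, if a Sylow $p$-subgroup fixes a point of $\Omega$, then $H^j(G,\Omega;M)=0$ for all $j\geq1$ and all $\FF_pG$-modules $M$.
\end{lem}

\begin{proof}
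Put $(hf)(\omega_0,\dots,\omega_{j-1})=\sum_{gJ}(g\alpha)\,f(g\omega,\omega_0,\dots,\omega_{j-1})$. This is equivariant, and in positive degrees $dh+hd$ is multiplication by $\Tr_J^G(\alpha)$. For the last statement take $A=\FF_p$ and $\alpha=1$.
\end{proof}

\begin{lem}\label{lem:independent}
If the same $p$-subgroups have fixed points on $\Omega$ and on $\Omega'$, then $H^*(G,\Omega;M)\cong H^*(G,\Omega';M)$ for every $\FF_pG$-module $M$.
\end{lem}

\begin{proof}
Consider the double complex $\Map_G(\Omega^{i+1}\times\Omega'^{\,j+1},M)$. For fixed $i$ it is a direct sum of complexes $\Map_J(\Omega'^{\,*+1},M)$, where $J$ is the stabilizer of a point of $\Omega^{i+1}$. A Sylow $p$-subgroup of $J$ fixes a point of $\Omega'$. By Lemma~\ref{lem:transfer} the cohomology of such a summand is $M^J$, in degree $0$. So the total complex computes $H^*(G,\Omega;M)$, and by symmetry it also computes $H^*(G,\Omega';M)$.
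\end{proof}

We may therefore write $H^*_\cF(G,M)$, where $\cF$ is the family determined by $\Omega$. These groups depend only on the $p$-subgroups in $\cF$.

\subsection{Universal spaces}
A \emph{universal space} $E\cF$ for a family $\cF$ is a $G$-CW complex whose $J$-fixed set is contractible for $J\in\cF$ and empty for $J\notin\cF$. Any $G$-CW complex with stabilizers in $\cF$ has a $G$-map to $E\cF$, and this map is unique up to $G$-homotopy; see \cite{Lu}. Hence the orbit space $B\cF=E\cF/G$ is well defined up to homotopy. The simplicial set $E\Omega$, whose set of $j$-simplices is $\Omega^{j+1}$, is universal for the family determined by $\Omega$. Thus
$$H^*(B\cF)=H^*_\cF(G,\FF_p).$$

\begin{defn}
We write $\mu(G,\cF)$ for the least $j$ with $\wH^j(B\cF)\neq0$, and put $\mu(G,\cF)=\infty$ if there is no such $j$.
\end{defn}

If $\cF$ is non-empty then $\mu(G,\cF)\geq1$. If $\cF$ is empty then so is $B\cF$, and $\mu(G,\cF)=-1$ by the usual convention for reduced cohomology.

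\section{A Formula for the Depth}\label{sec:formula}

\begin{defn}
For a non-trivial parabolic subgroup $K$, let $\cF_K$ be the family of subgroups $J\leq K$ with $V^J\neq V^K$. These are the subgroups contained in a proper parabolic subgroup of $K$. Put
$$m(K)=\inf\{j\geq1\mid H^j_{\cF_K}(K,k[V])\neq0\},\qquad \mu(K)=\mu(K,\cF_K).$$
\end{defn}

The constants are a direct summand of the $K$-module $k[V]$, and so
\begin{equation}\label{eq:mmu}
m(K)\leq\mu(K).
\end{equation}

For the next lemma and the proof that follows it, suppose that $G\neq1$. Write $S=k[V]$, $R=S^G$ and $U=V^G$, and let $\pi:V\to V/G$ be the quotient map. Let $\Omega$ be the disjoint union of the sets $G/K$ with $K$ a proper parabolic subgroup, and put $D^j=\Map_G(\Omega^{j+1},S)$. The stabilizer of a point of $\Omega^{j+1}$ is again a proper parabolic subgroup. So $D^j$ is a finite direct sum of graded $R$-modules $S^K$ with $K$ proper parabolic.

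\begin{lem}\label{lem:CM}
For $j\geq1$, the $R$-module $H^j(D)=H^j_{\cF_G}(G,S)$ is either zero or Cohen-Macaulay of dimension $\dim U$.
\end{lem}

\begin{proof}
Let $v\in V\setminus U$ and $K=G_v$. Choose a polynomial which is $1$ at $v$ and $0$ at the other points of the orbit $Gv$, and let $\alpha\in S^K$ be the product of its $K$-translates. Then $\Tr_K^G(\alpha)$ takes the value $1$ at $v$. By Lemma~\ref{lem:transfer}, the support of $H^j(D)$ lies in $\pi(U)$.

Translations by elements of $U$ commute with $G$, so they act semilinearly on $D$. They permute the closed points of $\pi(U)$ transitively. Hence, if $H^j(D)\neq0$, its support is all of $\pi(U)$ and its depth is the same at every closed point of $\pi(U)$. A finitely generated module over an affine algebra is Cohen-Macaulay on a dense open subset of its support. So $H^j(D)$ is Cohen-Macaulay everywhere.
\end{proof}

\begin{thm}\label{thm:formula}
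For every finite group $G\leq\GL(V)$,
$$\depth k[V]^G=\min\Big\{n,\ \min_K\big(\dim V^K+1+m(K)\big)\Big\},$$
where $K$ runs over the non-trivial parabolic subgroups of $G$.
\end{thm}

\begin{proof}
The case $G=1$ is clear, so let $G\neq1$. Write $u=\dim U$ and $m=m(G)$, and let $b$ be the least depth of $S^K$ for a proper parabolic subgroup $K$. By induction on $|G|$ it is enough to show that
\begin{equation}\label{eq:recursion}
\depth R=\min\{b,\ u+1+m\}.
\end{equation}

Let $\fm$ be the homogeneous maximal ideal of $R$. Regard $R=H^0(D)$ as a subcomplex of $D$, and put $T=D/R$. There is an exact sequence in local hypercohomology
$$\HH^{i-1}_\fm(D)\longrightarrow\HH^{i-1}_\fm(T)\longrightarrow H^i_\fm(R)\longrightarrow\HH^i_\fm(D).$$
Every $D^j$ has depth at least $b$, so $\HH^i_\fm(D)=0$ for $i<b$. The cohomology modules of $T$ are the $H^j(D)$ with $j\geq1$. By Lemma~\ref{lem:CM}, each non-zero one has local cohomology in degree $u$ and in no other degree. Therefore $\HH^i_\fm(T)=H^u_\fm(H^{i-u}(T))$. This is zero for $i<u+m$, and it is non-zero for $i=u+m$ if $m$ is finite.

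It follows that $H^i_\fm(R)=0$ for $i<\min\{b,u+1+m\}$. If $u+1+m\leq b$, then $\HH^{u+m}_\fm(T)$ embeds in $H^{u+1+m}_\fm(R)$, and so $\depth R=u+1+m$. Otherwise $\depth R\geq b$, and equality holds by Lemma~\ref{lem:parabolic}. This proves \eqref{eq:recursion}.
\end{proof}

\begin{remark}\label{rem:ES}
Let $Q$ be a Sylow $p$-subgroup of $K$. If $V^Q\neq V^K$ then $m(K)=\infty$, by Lemma~\ref{lem:transfer}. So only the pointwise stabilizers of the spaces $V^Q$, with $Q\leq P$, matter in the formula. These spaces contain $V^P$, and we recover \eqref{eq:ES}. If $|P|=p$, there is just one such stabilizer to consider, and its relative cohomology is ordinary group cohomology. This is the situation studied in \cite{K01}.
\end{remark}

\section{A Finite Model for the Orbit Space}\label{sec:model}

To obtain an upper bound from Theorem~\ref{thm:formula} we must produce cohomology classes on $B\cF$. In this section we build $B\cF$ out of finitely many classifying spaces of finite groups. The construction is S\l omi\'nska's subdivision \cite{Sl} of the orbit category.

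Let $G$ be a finite group and let $\cC$ be a set of subgroups closed under conjugation. Let $\cX_j$ be the finite groupoid whose objects are the sequences of non-bijective $G$-maps
$$G/Q_0\longrightarrow G/Q_1\longrightarrow\cdots\longrightarrow G/Q_j,\qquad Q_i\in\cC,$$
and whose morphisms are the isomorphisms of such diagrams. It is empty for large $j$. Omitting the $i$th term gives face functors $\cX_j\to\cX_{j-1}$. So the classifying spaces $B\cX_j$ form a semi-simplicial space, and we write $Y(\cC)$ for its geometric realization.

The components of $\cX_j$ correspond to the conjugacy classes of chains $\sigma=(Q_0<\dots<Q_j)$ in $\cC$. The automorphism group of an object in the component of $\sigma$ is
$$L_\sigma=\big(N_G(Q_0)\cap\dots\cap N_G(Q_j)\big)/Q_0.$$

\begin{lem}\label{lem:model}
Let $\cF$ be a family in $G$.
\begin{enumerate}
\item $Y(\cF)$ is homotopy equivalent to $B\cF$.
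\item Let $N$ be a normal subgroup such that $QN\in\cF$ for all $Q\in\cF$, and let $\cF/N$ be the family $\{Q/N\mid N\leq Q\in\cF\}$ in $G/N$. Then the inclusion $Y(\cF/N)\to Y(\cF)$ is a homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\widetilde{\cX}_j$ in the same way as $\cX_j$, but with a chosen point $x\in G/Q_0$ which morphisms must preserve. The face functor that omits $G/Q_0$ replaces $x$ by its image. The group $G$ acts by moving $x$. The resulting realization $\widetilde Y(\cC)$ is a $G$-CW complex with orbit space $Y(\cC)$.

The objects of $\widetilde{\cX}_j$ have no non-trivial automorphisms. Taking the stabilizers of $x$ and of its images gives an equivalence from $\widetilde{\cX}_j$ to the discrete set of chains $Q_0<\dots<Q_j$ in $\cC$. This equivalence is compatible with faces. For $J\leq G$, the $J$-fixed subgroupoid corresponds to the chains with $J\leq Q_0$. Hence $\widetilde Y(\cC)^J$ is homotopy equivalent to the order complex of $\{Q\in\cC\mid Q\geq J\}$.

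For $\cC=\cF$ this poset is empty if $J\notin\cF$, and otherwise it has least element $J$. For $\cC=\{Q\in\cF\mid Q\geq N\}$ it is empty if $J\notin\cF$, and otherwise it has least element $JN$. In both cases $\widetilde Y(\cC)$ is a universal space for $\cF$, and both statements follow.
\end{proof}

\section{Non-vanishing of Relative Cohomology}\label{sec:nonvanishing}

A finite group of order divisible by $p$ has non-zero mod $p$ cohomology in some positive degree; see Swan \cite{Sw}. We need the following relative version, which may be of use outside invariant theory.

\begin{thm}\label{thm:nonvanishing}
Let $\cF$ be a non-empty family in a finite group $G$. Then $H^j_\cF(G,\FF_p)=0$ for all $j\geq1$ if and only if $\cF$ contains a Sylow $p$-subgroup of $G$.
\end{thm}

We will attach to $Y(\cF)$ an integer which equals $1$ if $Y(\cF)$ is mod $p$ acyclic, and then show that this integer is divisible by $p$. The integer is modelled on the Euler characteristics of Hopkins, Kuhn and Ravenel \cite{HKR}, which count conjugacy classes of commuting tuples.

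Let $\Lambda$ be an elementary abelian $p$-group. For a finite groupoid $\cX$, let $\Fun(\Lambda,\cX)$ be the groupoid of functors from $\Lambda$ to $\cX$. If $\cX$ is a group $L$, its components are the conjugacy classes of homomorphisms $\Lambda\to L$. Let $Y^\Lambda$ be the realization of the semi-simplicial space $B\Fun(\Lambda,\cX_j)$, where the $\cX_j$ are the groupoids that define $Y=Y(\cF)$.

Lannes' functor $T_\Lambda$ is left adjoint to $H^*(B\Lambda)\otimes-$ on the category of unstable modules over the Steenrod algebra. We use three facts about it, proved in \cite{La} and in \cite[Chapter 3]{Sc}. It is exact, it commutes with suspension, and for every finite group $L$ the evaluation map $B\Lambda\times B\Fun(\Lambda,L)\to BL$ induces an isomorphism
$$T_\Lambda H^*(BL)\longrightarrow H^*(B\Fun(\Lambda,L)).$$
The argument in the next lemma is standard; compare \cite[Section 4]{BLO}.

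\begin{lem}\label{lem:lannes}
If $Y$ is mod $p$ acyclic then $Y^\Lambda$ is rationally acyclic.
\end{lem}

\begin{proof}
Filter $Y$ and $Y^\Lambda$ by the semi-simplicial degree $j$. The filtrations are finite, and their $j$th quotients are $S^j\wedge(B\cX_j)_+$ and $S^j\wedge B\Fun(\Lambda,\cX_j)_+$. The evaluation map $B\Lambda\times Y^\Lambda\to Y$ respects the filtrations, and it induces a map $T_\Lambda H^*(Y)\to H^*(Y^\Lambda)$. By the facts above, the corresponding map for each quotient is an isomorphism. Since $T_\Lambda$ is exact, the five lemma gives $T_\Lambda H^*(Y)\cong H^*(Y^\Lambda)$.

Now $T_\Lambda\FF_p=\FF_p$, so $Y^\Lambda$ is mod $p$ acyclic. It has finitely many cells in each dimension, so it is rationally acyclic as well.
\end{proof}

We now choose $\Lambda$. Let $p^a$ be the order of a Sylow $p$-subgroup of $G$. Let $\Gamma=\langle\gamma\rangle$ be a cyclic group of order $|G|$, and let $\Lambda$ be a free $\FF_p\Gamma$-module of rank $t=a+1$. For a finite group $L$, let $\nu(L)$ be the number of conjugacy classes of homomorphisms $\Lambda\to L$ that are fixed by composition with $\gamma$.

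\begin{lem}\label{lem:count}
If $p$ divides $|L|$ and $|L|$ divides $|G|$, then $p$ divides $\nu(L)$.
\end{lem}

\begin{proof}
For $h\in L$ write $c_h$ for conjugation by $h$, and let $\nu_h$ be the number of homomorphisms $\phi:\Lambda\to L$ with $\phi\gamma=c_h\phi$. If the class of $\phi$ is fixed by $\gamma$, then the elements $h$ satisfying this equation form a coset of the centralizer of $\phi(\Lambda)$. Hence $|L|\,\nu(L)=\sum_h\nu_h$.

Let $\cA$ be the poset of non-trivial elementary abelian $p$-subgroups of $L$, and let $\cA^h$ consist of those normalized by $h$. The image of any $\phi$ counted by $\nu_h$ lies in $\cA^h\cup\{1\}$. Since $h^{|G|}=1$, each $A\in\cA^h\cup\{1\}$ is an $\FF_p\Gamma$-module on which $\gamma$ acts as $c_h$. So the number of these $\phi$ with image contained in $A$ is $|\Hom_{\FF_p\Gamma}(\Lambda,A)|=|A|^t$. This is divisible by $p^t$ unless $A=1$.

By M\"obius inversion in $\cA^h\cup\{1\}$, the number with image equal to $A$ is congruent modulo $p^t$ to the value of the M\"obius function at $(1,A)$. Summing over $A$ and using Hall's formula for the M\"obius function, we get
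$$\nu_h\equiv\sum_{i\geq0}(-1)^i\,\#\{\text{chains in $\cA$ with $i$ members that are fixed by $h$}\}\pmod{p^t}.$$
Now sum over $h$ and apply Burnside's lemma. This gives
$$|L|\,\nu(L)\equiv|L|\,\big(1-\chi(|\cA|/L)\big)\pmod{p^t},$$
where $|\cA|$ is the order complex of $\cA$ and $\chi$ is the Euler characteristic. Because $p$ divides $|L|$, we have $\chi(|\cA|/L)=1$ by a theorem of Webb \cite{We}; in fact $|\cA|/L$ is contractible \cite{Sy,TW}. So $p^{a+1}$ divides $|L|\,\nu(L)$, and it does not divide $|L|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
If $\cF$ contains a Sylow $p$-subgroup, apply Lemma~\ref{lem:transfer}. Suppose that it does not. By Lemma~\ref{lem:independent} we may assume that $\cF$ consists of $p$-subgroups.

We claim that $p$ divides $|L_\sigma|$ for every chain $\sigma=(Q_0<\dots<Q_j)$ in $\cF$. If $j=0$, this holds because $Q_0$ is not a Sylow $p$-subgroup. If $j\geq1$, then $N_{Q_1}(Q_0)$ is strictly larger than $Q_0$, and it normalizes every $Q_i$. So $L_\sigma$ contains the non-trivial $p$-group $N_{Q_1}(Q_0)/Q_0$.

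The automorphism $\gamma$ of $\Lambda$ acts on $Y^\Lambda$. The classifying space of a finite groupoid has rational homology only in degree $0$. So $H_*(Y^\Lambda;\QQ)$ is the homology of a finite complex whose $j$th term has the components of $\Fun(\Lambda,\cX_j)$ as a basis, and $\gamma$ permutes this basis. By the Hopf trace formula, the Lefschetz number of $\gamma$ is
$$\sum_{\sigma=(Q_0<\dots<Q_j)}(-1)^j\,\nu(L_\sigma),$$
where $\sigma$ runs over the conjugacy classes of chains in $\cF$. By Lemma~\ref{lem:count} this number is divisible by $p$, so it is not $1$. Hence $Y^\Lambda$ is not rationally acyclic. By Lemmas~\ref{lem:lannes} and~\ref{lem:model}, $B\cF$ is not mod $p$ acyclic.
\end{proof}

\section{The Ellingsrud--Skjelbred Bound is Nearly Sharp}\label{sec:main}

\begin{lem}\label{lem:finite}
Fix a power $q>1$ of $p$. Consider all pairs $(G,\cF)$ in which $G$ is a finite group with Sylow $p$-subgroups of order $q$, and $\cF$ is a non-empty family that does not contain them. The numbers $\mu(G,\cF)$ are finite and have a maximum.
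\end{lem}

\begin{proof}
They are finite by Theorem~\ref{thm:nonvanishing}. We show that they take only finitely many values.

Let $\Omega$ be a $G$-set that determines $\cF$. For $J\leq G$, the groups $H^*(J,\Omega;\FF_p)=H^*(E\Omega/J)$ are the cohomology of the $J$-fixed points in a single complex of $\FF_pG$-modules. So they have restriction, transfer and conjugation maps satisfying the usual identities. By the argument of Cartan and Eilenberg \cite[XII.10]{CE}, $H^*(E\Omega/G)$ is the group of stable elements in $H^*(E\Omega/P)$. A class is stable if, for each $Q\leq P$ and each $g\in G$ with $gQg^{-1}\leq P$, its pullbacks to $E\Omega/Q$ along the identity and along $g$ agree.

As a $Q$-space, $E\Omega$ is universal for the subgroups of $Q$ that lie in $\cF$. Equivariant maps into a universal space are unique up to equivariant homotopy. So all these groups and maps are determined by three things: the group $P$, the set of subgroups of $P$ that lie in $\cF$, and the set of homomorphisms $Q\to P$ induced by conjugation in $G$. For $|P|=q$ there are finitely many such triples up to isomorphism.
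\end{proof}

\begin{defn}
We write $c(q)$ for one more than the maximum in Lemma~\ref{lem:finite}.
\end{defn}

\begin{thm}\label{thm:main}
Let $G\leq\GL(V)$ be a finite group with a Sylow $p$-subgroup $P\neq1$. Then
$$\min\{n,\ \dim V^P+2\}\ \leq\ \depth k[V]^G\ \leq\ \dim V^P+c(|P|).$$
\end{thm}

\begin{proof}
The lower bound is \eqref{eq:ES}. Let $K$ be the pointwise stabilizer of $V^P$. Then $P$ is a Sylow $p$-subgroup of $K$ and $V^K=V^P$. So $\cF_K$ contains the trivial subgroup but not $P$, and therefore $1+\mu(K)\leq c(|P|)$. By Theorem~\ref{thm:formula} and \eqref{eq:mmu},
$$\depth k[V]^G\leq\dim V^K+1+\mu(K)\leq\dim V^P+c(|P|).\qedhere$$
\end{proof}

\begin{cor}
The minimal free resolution of $k[V]^G$ over a ring of primary invariants has length at least $n-\dim V^P-c(|P|)$. In particular, if $k[V]^G$ is Cohen-Macaulay then $V^P$ has codimension at most $c(|P|)$.
\end{cor}

\begin{cor}\label{cor:vector}
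Under the hypotheses of Theorem~\ref{thm:main} there is an integer $e$, with $2\leq e\leq c(|P|)$, such that
$$\depth k[V^{\oplus t}]^G=t\dim V^P+e\qquad\text{for all large }t.$$
\end{cor}

\begin{proof}
The parabolic subgroups $K$ and the families $\cF_K$ are the same for $V^{\oplus t}$ as for $V$. Write $m_t(K)$ for the value of $m(K)$ on $V^{\oplus t}$, and let $K_0$ be the pointwise stabilizer of $V^P$. Since $k[V^{\oplus t}]$ is a $G$-summand of $k[V^{\oplus(t+1)}]$, the positive integers $m_t(K_0)$ are non-increasing. So they are eventually constant, and they are less than $c(|P|)$.

By Remark~\ref{rem:ES}, if $m_t(K)$ is finite and $K$ is not conjugate to $K_0$, then $\dim V^K>\dim V^P$. Also $n>\dim V^P$. Hence for $t>c(|P|)$ the minimum in Theorem~\ref{thm:formula} is $t\dim V^P+1+m_t(K_0)$.
\end{proof}

\section{Explicit Constants for $p$-groups}\label{sec:pgroups}

The proof of Theorem~\ref{thm:nonvanishing} does not say in which degree the first class appears. For $p$-groups we can bound this degree by using the centre. The argument is an algebraic form of Borel's localization theorem for circle actions. In this section all cochains have coefficients in $k$.

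A \emph{mixed complex} is a bounded below cochain complex $(C,d)$ with an operator $\xi$ of degree $-1$ such that $\xi^2=0$ and $d\xi+\xi d=0$. Let $w$ be an indeterminate of degree $2$. We write $H_\xi(C)$ for the cohomology of $(C[w],\,d+w\xi)$, which is a graded $k[w]$-module. Short exact sequences of mixed complexes give long exact sequences in $H_\xi$. Filtering by powers of $w$ gives a convergent spectral sequence with $E_1=H(C)[w]$ and $d_1=w\xi$. From it we read off three facts.
\begin{enumerate}
\item[(a)] A quasi-isomorphism that commutes with $\xi$ induces an isomorphism on $H_\xi$.
\item[(b)] If $H^j(C)=0$ for all $j\leq s$, then $H^j_\xi(C)=0$ for all $j\leq s$.
\item[(c)] If $\ker\xi=\operatorname{im}\xi$ on $H(C)$, then $wH_\xi(C)=0$.
\end{enumerate}
For (c), note that $E_2$ is then concentrated in filtration $0$, while multiplication by $w$ raises the filtration.

Let $P$ be a $p$-group and let $W$ be a finite dimensional $kP$-module, not necessarily faithful. Write $\mu(P,W)$ for $\mu(P,\cF)$, where $\cF=\{Q\leq P\mid W^Q\neq W^P\}$. If $P$ acts trivially then $\mu(P,W)=-1$.

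\begin{prop}\label{prop:central}
If $|P|=p^a$ and $Z$ is a central subgroup of $P$, then
$$\mu(P,W)\leq\mu(P/Z,W^Z)+2a.$$
\end{prop}

\begin{proof}
Let $\cF$ be as above, and let $\cF'$ be the subfamily of those $Q$ with $QZ\in\cF$. The family $\cF'/Z$ in $P/Z$ is the one attached to $W^Z$. Consider the spaces
$$Y''=Y(\cF'/Z)\ \subseteq\ Y'=Y(\cF')\ \subseteq\ Y=Y(\cF).$$
The first inclusion is a homotopy equivalence, by Lemma~\ref{lem:model}.

Let $Q\in\cF\setminus\cF'$, so that $W^Q\neq W^P$ and $W^{QZ}=W^P$. The $p$-group $N_P(Q)$ fixes a non-zero vector $v+W^P$ of $W^Q/W^P$. The map $g\mapsto gv-v$ is then a homomorphism $N_P(Q)/Q\to W^P$. It is non-trivial on $Z$, since $v\notin W^{QZ}$. Composing with a suitable linear form gives a homomorphism $y_Q:N_P(Q)/Q\to k$ which is non-trivial on $Z$. Since $k$ is infinite, we can choose $\lambda_z\in k$, for $z\in Z$, such that
\begin{equation}\label{eq:generic}
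\sum_{z\in Z}\lambda_z\,y_Q(z)\neq0\qquad\text{for every }Q\in\cF\setminus\cF'.
\end{equation}

Each $z\in Z$ acts as an automorphism of every $P$-set, and it commutes with all $P$-maps. So the simplicial abelian group $BZ$ acts on the nerve of each groupoid $\cX_j$, compatibly with the face functors. Through the shuffle product, the normalized chains of $BZ$ act on the total complex of normalized chains of these nerves, which computes the homology of $Y$. The element $\sum_z\lambda_z[z]$ is a cycle of degree $1$, and its square is zero because the shuffle product is strictly graded commutative. Let $\xi$ be the transpose of its action. Then the augmented cochain complexes $\widetilde C(Y)$, $\widetilde C(Y')$ and $\widetilde C(Y'')$ are mixed complexes, and so is $C(Y,Y')$.

The group $Z$ acts trivially on the $P$-sets used to build $Y''$. So $\xi=0$ on $\widetilde C(Y'')$, and by (a)
\begin{equation}\label{eq:free}
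H_\xi(\widetilde C(Y'))\cong\wH^*(Y'';k)[w].
\end{equation}

Next we claim that $w^a$ annihilates $H_\xi(C(Y,Y'))$. A chain of proper subgroups of $P$ has at most $a$ members. So the filtration of $C(Y,Y')$ by semi-simplicial degree has at most $a$ non-zero layers. Each layer is a direct sum of shifted complexes with cohomology $H^*(L_\sigma,k)$, where $\sigma=(Q_0<\dots<Q_j)$ and $Q_j\in\cF\setminus\cF'$. On $H^*(L_\sigma,k)$ the operator $\xi$ is obtained by pulling back along the multiplication $Z\times L_\sigma\to L_\sigma$ and taking the slant product with a class in $H_1(Z,k)$. Hence it is an odd derivation.

Let $y\in H^1(L_\sigma,k)$ be the pullback of $y_{Q_j}$ along $L_\sigma\to N_P(Q_j)/Q_j$. By \eqref{eq:generic}, $\xi(y)$ is a non-zero scalar. If $\xi(x)=0$ then $\xi(yx)=\xi(y)x$, so $x$ lies in the image of $\xi$. By (c), $w$ annihilates $H_\xi$ of each layer, and the claim follows.

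Put $s=\mu(P/Z,W^Z)$, which we may assume to be finite. By \eqref{eq:free} there is a class $x\in H^s_\xi(\widetilde C(Y'))$ with $w^ax\neq0$. By the claim, the connecting homomorphism into $H_\xi(C(Y,Y'))$ kills $w^ax$. So $w^ax$ is the restriction of a non-zero class in $H_\xi^{s+2a}(\widetilde C(Y))$. Now (b) gives $\mu(P,W)\leq s+2a$.
\end{proof}

\begin{thm}\label{thm:pgroups}
Let $P\leq\GL(V)$ have order $p^a>1$. Then
$$\depth k[V]^P\leq\dim V^P+a(a+1).$$
If $P$ is abelian of rank $r$, then $\depth k[V]^P\leq\dim V^P+2r$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:formula} and \eqref{eq:mmu}, the depth is at most $\dim V^P+1+\mu(P,V)$. Apply Proposition~\ref{prop:central} repeatedly, with $Z$ of order $p$ each time. This gives $1+\mu(P,V)\leq2(a+(a-1)+\dots+1)=a(a+1)$.

Now let $P$ be abelian, with Frattini subgroup $\Phi$. Suppose that $V^Q\neq V^P$, and choose a non-zero $P$-fixed vector $v+V^P$ in $V^Q/V^P$. The homomorphism $g\mapsto gv-v$ takes values in a vector space, so it is trivial on $Q\Phi$. Hence $V^{Q\Phi}\neq V^P$. Lemma~\ref{lem:model} now gives $\mu(P,V)=\mu(P/\Phi,V^\Phi)$. Finally, Proposition~\ref{prop:central} applied to $P/\Phi$, with $Z$ the whole group, gives $1+\mu(P,V)\leq2r$.
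\end{proof}

\begin{example}
For $r=1$ the theorem and \eqref{eq:ES} give the formula of Ellingsrud and Skjelbred for cyclic $p$-groups. Let $W$ be the sum of three copies of the two dimensional indecomposable module for the group $C_p$ of order $p$. Then $\dim W^{C_p}=3$ and $\depth k[W]^{C_p}=5$. Let $P=C_p^r$ act on $V=W^{\oplus r}$ factor by factor. The ring of invariants is a tensor product, so its depth is $5r=\dim V^P+2r$. Thus the bound for abelian groups is sharp in every rank.
\end{example}

\section{Permutation Invariants}\label{sec:perm}

Now let $G\leq S_n$ permute a basis of $V$. The parabolic subgroups are the intersections of $G$ with Young subgroups. The dimension of $V^K$ is the number $o(K)$ of orbits of $K$, and $\cF_K$ consists of the subgroups having more orbits than $K$. For any permutation group $K$ we write $\cB(K)$ for the orbit space of this family and $\mu(K)$ for its first non-zero degree. The trivial group has $\cB(1)=\emptyset$ and $\mu(1)=-1$.

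\begin{thm}\label{thm:perm}
For $G\leq S_n$ and $t\geq1$,
$$\depth k[V^{\oplus t}]^G=\min_K\big(t\,o(K)+1+\mu(K)\big),$$
where $K$ runs over all the parabolic subgroups of $G$.
\end{thm}

\begin{proof}
The trivial subgroup contributes $tn$. By Theorem~\ref{thm:formula} it remains to show that $m(K)=\mu(K)$ for $K\neq1$. As a $K$-module, $k[V^{\oplus t}]$ is a direct sum of modules $k[K/J]$, where $J$ is the stabilizer of a monomial. Such a $J$ is the intersection of $K$ with a Young subgroup, so either $J=K$ or $J\in\cF_K$. If $\Omega$ determines $\cF_K$, then $\Map_K(\Omega^{j+1},k[K/J])\cong\Map_J(\Omega^{j+1},k)$. For $J\in\cF_K$ this complex has no cohomology in positive degrees, by Lemma~\ref{lem:transfer}. So only the trivial summands contribute.
\end{proof}

\begin{example}
Let $G\leq S_5$ have order $20$. Campbell and Wehlau \cite{CW} found by computation that $2$ is its only bad prime. The non-trivial parabolic subgroups are $G$ and the cyclic subgroups of orders $4$ and $2$. They have $1$, $2$ and $3$ orbits respectively.

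For $p=2$ we have $\mu(G)=\infty$, because a Sylow $2$-subgroup is intransitive. For both cyclic groups $\cB(K)=BC_2$, so $\mu(K)=1$. The depth is therefore $4$. For $p=5$ the only finite value comes from $G$, and $\cF_G$ contains no non-trivial $5$-subgroup. The first non-zero group $H^j(G,\FF_5)$ with $j>0$ has $j=7$. So the depth is $\min\{5,9\}=5$.
\end{example}

\subsection{Transitive $p$-groups}
Let $P\neq1$ be a transitive $p$-group and let $Z$ be a central subgroup of order $p$. The orbits of $Z$ all have size $p$, and we call them \emph{blocks}. For $J\leq P$, write $\overline J$ for the permutation group that $J$ induces on the blocks. A \emph{transversal} is a set $\tau$ containing one point of each block. Let $\Theta$ be a set of representatives for the $P$-orbits of those transversals whose stabilizer $P_\tau$ is transitive on the blocks.

\begin{lem}\label{lem:transitive}
There is a long exact sequence
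$$\cdots\to\wH^j(\cB(\overline P))\xrightarrow{\ \rho\ }\bigoplus_{\tau\in\Theta}\Big(\wH^*(\cB(\overline{P_\tau}))\otimes H^*(BZ)\Big)^j\to\wH^{j+1}(\cB(P))\to\cdots$$
in which $\rho$ is given by restriction, tensored with $1\in H^0(BZ)$.
\end{lem}

\begin{proof}
Let $\overline E$ be a universal space for the intransitive subgroups of $\overline P$, regarded as a $P$-space. The group $Z$ acts freely on the transversals. Let $A$ be the disjoint union of the spaces $E\Omega$, as $\Omega$ runs over the $Z$-orbits of transversals. Then $P$ acts on $A$.

Suppose that $J\leq P$ is transitive on the blocks. If $J$ is transitive, it fixes no transversal, and so $A^J$ is empty. Otherwise $J$ has $p$ orbits. These are the only transversals it fixes, and they form a single $Z$-orbit, so $A^J$ is contractible. If instead $J$ is intransitive on the blocks, then $\overline E^J$ is contractible. It follows that the join $\overline E*A$ is a universal space for the intransitive subgroups of $P$.

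Hence $\cB(P)$ is the double mapping cylinder of
$$\overline E/P\longleftarrow(\overline E\times A)/P\longrightarrow A/P.$$
The stabilizer of the $Z$-orbit of $\tau$ is $P_\tau\times Z$. Here $P_\tau$ acts trivially on that orbit and $Z$ acts trivially on $\overline E$. So the right-hand map is a disjoint union of projections $\overline E/P_\tau\times BZ\to BZ$, one for each $P$-orbit of transversals. On each piece the left-hand map factors through $\overline E/P_\tau$. The space $\overline E/P_\tau$ is $\cB(\overline{P_\tau})$ if $P_\tau$ is transitive on the blocks, and it is contractible otherwise. The sequence in the statement is that of the pair $(\cB(P),\overline E/P)$.
\end{proof}

\begin{cor}
If $P$ is a transitive $p$-group of degree $p^r$, then $\depth k[V^{\oplus t}]^P\leq t+2r$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:perm} it is enough to show that $\mu(P)\leq2r-1$. This is true for $r=0$, and we use induction on $r$. If $\Theta$ is empty then $\mu(P)=\mu(\overline P)$. If $\tau\in\Theta$, then $\wH^*(\cB(\overline{P_\tau}))\otimes H^1(BZ)$ embeds in the cokernel of $\rho$, so $\mu(P)\leq\mu(\overline{P_\tau})+2$.
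\end{proof}

Write $d(P)$ for the minimal number of generators of $P$.

\begin{cor}\label{cor:regular}
If $V$ is the regular representation of a $p$-group $P\neq1$, then
$$\depth k[V^{\oplus t}]^P=\min\{t|P|,\ t+d(P)+1\}.$$
\end{cor}

\begin{proof}
First let $P$ be elementary abelian of rank $r$. We claim that $\mu(P)=r$. For $r=1$ we have $\cB(P)=BC_p$. For $r\geq2$, the elements of $\Theta$ correspond to the $p^{r-1}$ complements of $Z$, and $\overline{P_\tau}=\overline P$ for each of them. So $\rho$ is injective, and its cokernel begins in degree $\mu(\overline P)$. Hence $\mu(P)=\mu(\overline P)+1$, which proves the claim.

For general $P$, every subgroup $K$ is parabolic, $o(K)=[P:K]$, and $\cF_K$ is the family of all proper subgroups of $K$. For $K\neq1$, Lemma~\ref{lem:model} lets us factor out the Frattini subgroup, so $\mu(K)=d(K)$. Since $d(P)\leq d(K)+[P:K]-1$, the least value of $t[P:K]+1+d(K)$ occurs at $K=P$.
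\end{proof}

For $t=1$ this shows that the ring is Cohen-Macaulay only for $C_2$, $C_3$ and $C_2\times C_2$, in agreement with Kemper \cite{K99}.

\subsection{Symmetric groups}
The spaces $\cB(S_q)$ are familiar in topology. By Lesh \cite{Le}, the suspension spectrum of the unreduced suspension of $\cB(S_q)$ is the quotient $SP^q/SP^{q-1}$ of successive symmetric powers of the sphere spectrum. Nakaoka \cite{Na} computed the mod $p$ cohomology of these symmetric powers. For $q=p^r>1$, the cohomology of the quotient has a basis of admissible Steenrod monomials of length $r$ that do not end in a Bockstein. The least degree of such a monomial is $2(q-1)$. So $1+\mu(S_q)=2(q-1)$ whenever $q$ is a power of $p$.

\begin{cor}\label{cor:sym}
Let $s$ be the sum of the digits of $n$ in base $p$, and let $V$ be the natural permutation module for $S_n$. For $t\geq2$,
$$\depth k[V^{\oplus t}]^{S_n}=ts+2(n-s).$$
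\end{cor}

\begin{proof}
Let $K=S_{q_1}\times\dots\times S_{q_l}$ be a Young subgroup. If some $q_i$ is not a power of $p$, then a Sylow $p$-subgroup of $K$ has more than $l$ orbits, and $\mu(K)=\infty$. Suppose that every $q_i$ is a power of $p$. The join of universal spaces for the factors is universal for $\cF_K$, so $\cB(K)$ is the join of the $\cB(S_{q_i})$. By the K\"unneth formula, $1+\mu(K)=\sum_i2(q_i-1)=2(n-l)$. The expression $tl+2(n-l)$ is non-decreasing in $l$, and the least possible value of $l$ is $s$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The depth of a modular ring of invariants is determined by the fixed point spaces of the parabolic subgroups together with their relative cohomology. The fixed point space of a Sylow $p$-subgroup always contributes, and its contribution exceeds $\dim V^P$ by an amount bounded in terms of $|P|$. So the lower bound of Ellingsrud and Skjelbred is correct up to a bounded error for every group and every representation. For permutation groups the depth at every prime, good or bad, can be read from the mod $p$ cohomology of the spaces $\cB(K)$.

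We have not found the best constants. For general groups our proof shows that $c(p^a)$ is finite but gives no closed expression for it. For the group $S_p\times\dots\times S_p$ with $a$ factors, the computation in Corollary~\ref{cor:sym} gives $1+\mu=2(p-1)a$, and so $c(p^a)\geq2(p-1)a$. We know of no representation for which the depth exceeds $\dim V^P+2(p-1)a$. Nor do we know whether, for $p$-groups, the constant $a(a+1)$ in Theorem~\ref{thm:pgroups} can be lowered to $2a$.

\end{document}
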